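\documentclass[aps,pra,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal multicopy asymmetric cloning of multimode coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the asymmetric $N\to M$ cloning of $d$-mode coherent states by arbitrary quantum channels. We prove that the achievable single-clone fidelities form exactly the polytope $0\le F_j\le 1$, $\sum_j F_j\le N$ if and only if $d$ is at least a finite critical number. The optimal machine then hands the $N$ inputs to randomly chosen receivers. Two modes suffice for $1\to2$ cloning. We find the critical number in closed form when $M-N$ is small and, for each $N$, for almost all $M$. For $N=1$ it is given by the growth exponent of the Markoff--Hurwitz equation. When the clones are tested jointly by photodetection, the known asymmetric Gaussian cloners are instead optimal among all channels for every $d$, and their noise trade-off has an exponential strong converse.
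\end{abstract}

\maketitle

\section{Introduction}

An unknown quantum state cannot be duplicated \cite{Wootters82}, but it can be copied approximately \cite{Buzek96,Scarani05}. When the copies go to different parties, as in an attack on quantum key distribution, one wants to know which combinations of fidelities are possible. This is the problem of asymmetric cloning \cite{Cerf00,Iblisdir05}. The simplest strategy gives the $N$ input replicas to $N$ of the $M$ receivers, chosen at random, and guarantees a mean fidelity $N/M$. We call it routing. For arbitrary pure states in a finite dimension $D$, the optimal cloner always does better, by the amount $(M-N)(N+1)/[M(N+D)]$ \cite{Keyl99}.

For coherent states of one mode, the best symmetric Gaussian cloners were found in Refs.~\cite{Cerf00CV,Braunstein01}, and asymmetric $1\to M$ machines were constructed by Ferraro and Paris \cite{Ferraro05}. Fiur\'a\v{s}ek and Cerf \cite{Fiurasek07} solved the general Gaussian problem. They showed that the optimal $N\to M$ machines add thermal noises $n_j$ related by
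\begin{equation}
\Big(\sum_{j=1}^M\sqrt{n_j}\Big)^2=(M-N)\Big(1+\sum_{j=1}^M n_j\Big).
\label{FC}
\end{equation}

Much less has been published on unrestricted channels. Cerf, Kr\"uger, Navez, Werner and Wolf \cite{Cerf05} reduced single-mode cloning to an eigenvalue problem. They found numerically that a non-Gaussian $1\to2$ cloner reaches the fidelity $0.6826$ instead of $2/3$, and they proved that the global fidelity is maximized by a Gaussian cloner. Lee, Ji, Park and Nha \cite{Lee16} realized the optimal single-mode cloners by teleportation. For coherent states of $d$ modes the optimal global fidelity is $(N/M)^d$; see Ref.~\cite{Herasymenko26}. We know of no determination of the single-clone fidelities for $d>1$, although a pulse of unknown polarization and amplitude is already a two-mode coherent state.

In this paper we drop both the Gaussian and the single-mode restrictions of Ref.~\cite{Fiurasek07}. Our main result is that routing becomes exactly optimal, for every degree of asymmetry, at a finite number of modes. It is easy to see that routing eventually beats the mode-by-mode Gaussian cloner, whose fidelities decay exponentially with $d$. What we prove is that no channel at all improves on routing from a critical $d$ on, and that some channel does for every smaller $d$. We also strengthen the optimality of the machines (\ref{FC}), from the mean noise of Gaussian channels to the joint generating function of the noise of arbitrary channels.

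Section~II states the result on single-clone fidelities and gives the critical number of modes. Section~III treats joint tests of the clones. Section~IV deals with ensembles of finite energy and with teleportation. The proofs are collected in Section~V, and Section~VI concludes.

\section{Asymmetric cloning of multimode coherent states}

Let $M>N\ge1$ and $K=M-N$. A cloner is any channel that takes $|\alpha\rangle^{\otimes N}$, with $\alpha\in\mathbb{C}^d$, to a state $\rho(\alpha)$ of $M$ systems of $d$ modes each. It may couple different modes, and it need not be Gaussian or covariant. The fidelity of clone $j$ is
\begin{equation}
F_j=\inf_\alpha\,\langle\alpha|\rho_j(\alpha)|\alpha\rangle ,
\end{equation}
where $\rho_j$ is the reduced state of that clone. We write $\mathcal F$ for the set of vectors $(F_1,\ldots,F_M)$ produced by all cloners.

A routing machine picks at most $N$ receivers at random, gives each of them one input, and sends vacuum to the others. Then $F_j$ equals the probability that receiver $j$ is picked. These machines fill the polytope
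\begin{equation}
\mathcal R=\Big\{F:\ 0\le F_j\le1,\ \sum_{j=1}^MF_j\le N\Big\},
\label{polytope}
\end{equation}
whose vertices are the vectors of zeros and ones with at most $N$ ones. Hence $\mathcal R\subseteq\mathcal F$.

To say when the two sets coincide, let $T_j$ be the $M\times M$ matrix that replaces the $j$th entry of a vector $u$ by $(u_1+\cdots+u_M)/N$ and leaves the other entries unchanged. Let $|A|$ be the sum of the entries of a nonnegative matrix $A$, and put
\begin{equation}
Z_k(s)=\sum_{j_1,\ldots,j_k=1}^M|T_{j_1}\cdots T_{j_k}|^{-s}.
\label{Z}
\end{equation}
The critical exponent $d_c$ is the least real $s\ge0$ such that $Z_k(s)\le N^k$ for all $k\ge1$. Our main result is
\begin{equation}
\mathcal F=\mathcal R\quad\Longleftrightarrow\quad d\ge d_c .
\label{main}
\end{equation}
The critical number of modes is thus $d_*=\lceil d_c\rceil$. It has the following four properties.

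(a) \emph{General bounds.} Define
\begin{equation}
d_0=\frac{\ln(M/N)}{\ln(1+\frac1N)},\qquad
d_G=\frac{\ln(M/N)}{\ln(1+\frac1N-\frac1M)}.
\end{equation}
These are the values of $d$ at which routing ties with the heterodyne measure-and-prepare strategy and with the symmetric Gaussian cloner, respectively. For all $N$ and $M$,
\begin{gather}
\max(N,d_0)<d_G\le d_c\le M, \label{bounds1}\\
d_c\le d_0+N-1+\frac{\ln2}{\ln(1+1/N)}. \label{bounds2}
\end{gather}
These bounds fix $d_c$ to leading order both for $M/N\to1$ and for $M/N\to\infty$, uniformly in $N$.

(b) \emph{Few additional clones.} We have
\begin{equation}
d_*=M
\label{few}
\end{equation}
whenever $K\le2$. The same holds whenever the number $B=N\ln(1+1/K)$ satisfies
\begin{equation}
B\ge3,\qquad e^{(\sqrt B-1)^2}>\frac{N(N+1)\sqrt B}{K}.
\label{Bcondition}
\end{equation}
For any fixed $\varepsilon>0$ and large $N$, this covers all $K\le(1-\varepsilon)N/\ln N$. In this regime $d_G=N+K/2+O(K^2/N)$. For large $K$ there is therefore a window of about $K/2$ values of $d$ in which the symmetric Gaussian cloner loses to routing and yet routing is not optimal.

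(c) \emph{Many clones.} For fixed $N$,
\begin{equation}
\lim_{M\to\infty}(d_c-d_0)=0 .
\label{many}
\end{equation}
Consequently $d_*=\lfloor d_0\rfloor+1$ for all $M$ outside a set of density zero.

(d) \emph{One input replica.} Baragar \cite{Baragar} showed that the equation $x_1^2+\cdots+x_n^2=n\,x_1\cdots x_n$ has $(\ln X)^{\beta(n)+o(1)}$ integer solutions with all $|x_i|\le X$. The number $\beta(n)$ is the Markoff--Hurwitz exponent. For $N=1$ and every $M\ge2$,
\begin{equation}
d_c=\beta(M+1).
\label{markoff}
\end{equation}
For $N=1$, Eqs.~(\ref{bounds1})--(\ref{bounds2}) and (\ref{many}) therefore correspond to known estimates of $\beta$ \cite{Baragar,Gamburd19}, and our proofs extend estimates of this type to all $N$.

The simplest case is $1\to2$ cloning, where (b) gives
\begin{equation}
F_1+F_2\le1\qquad\text{for all } d\ge2 .
\label{twomode}
\end{equation}
The optimal symmetric fidelity is $0.6826$ for one mode \cite{Cerf05} and exactly $1/2$ for any larger number of modes. More generally, for $N=1$ the bounds (a) give $\log_2M<d_c\le1+\log_2M$, so that $d_*=k+1$ when $M=2^k$. Together with (b), this shows that three modes are necessary and sufficient for both $1\to3$ and $1\to4$ cloning.

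\section{Optimality of Gaussian cloning under joint tests}

Routing does well because each receiver is judged separately. Suppose instead that every clone is displaced by $-\alpha$, and that all modes of clone $j$ are sent to an on-off detector of efficiency $\eta_j$. The event that no detector clicks is described by
\begin{equation}
\Pi_\eta(\alpha)=\bigotimes_{j=1}^M D(\alpha)(1-\eta_j)^{\hat n_j}D(\alpha)^\dagger ,
\label{test}
\end{equation}
where $\hat n_j$ counts the photons in the $d$ modes of clone $j$, and $0^{\hat n_j}$ is the vacuum projector. The probability of this event is the joint generating function of the numbers of noise photons. We put
\begin{equation}
P_\eta=\inf_\alpha\mathrm{Tr}[\rho(\alpha)\Pi_\eta(\alpha)].
\end{equation}
The fidelity $F_j$ is the special case in which $\eta_j=1$ and all other efficiencies vanish.

For a vector $x$ with positive entries, define $C(x)>0$ by
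\begin{equation}
\sum_{j=1}^M\frac{x_j}{x_j+C(x)}=N .
\label{C}
\end{equation}
Note that $C(tx)=tC(x)$ for $t>0$. We will prove that, for every $d$ and all $\eta_j\in(0,1]$, the maximum over all cloners is
\begin{equation}
\max P_\eta=[1+C(\eta)]^{-d}.
\label{joint}
\end{equation}
It is attained by applying to each mode the machine of Ref.~\cite{Fiurasek07} with
\begin{equation}
n_j=\frac{(1-v_j)^2}{\sum_iv_i(1-v_i)},\qquad v_j=\frac{\eta_j}{\eta_j+C(\eta)} .
\label{optimalnoise}
\end{equation}
When all $\eta_j=1$, Eq.~(\ref{joint}) is the known global fidelity $(N/M)^d$.

The opposite limit of inefficient detectors gives back the trade-off (\ref{FC}), now for all channels. Let $\bar n_j$ be the mean number of noise photons in clone $j$, maximized over $\alpha$. Jensen's inequality gives $P_{tx}\ge\prod_j(1-tx_j)^{\bar n_j}$ for small $t>0$. Comparing with Eq.~(\ref{joint}) as $t\to0$, we obtain
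\begin{equation}
\sum_jx_j\bar n_j\ge d\,C(x),
\label{mean}
\end{equation}
with equality for the machine (\ref{optimalnoise}) with $\eta\propto x$.

Equation (\ref{joint}) also controls large deviations. Let $m_j\ge0$ be noise levels that are forbidden by Eq.~(\ref{FC}), in the sense that no solution of (\ref{FC}) has $n_j\le m_j$ for all $j$. Let $P$ be the probability, minimized over $\alpha$, that every clone $j$ contains at most $d\,m_j$ noise photons. Then all cloners obey
\begin{equation}
P\le e^{-Ed},
\label{strong}
\end{equation}
where $E>0$ does not depend on $d$. Thus a machine that couples many modes cannot violate the Gaussian trade-off even with a small fixed probability.

\section{Ensembles of finite energy and teleportation}

In an experiment, $\alpha$ is drawn from a distribution such as
\begin{equation}
p_\lambda(\alpha)=(\lambda/\pi)^de^{-\lambda|\alpha|^2}.
\end{equation}
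The cloner may then exploit its knowledge of $\lambda$, and it may be probabilistic. Let $\bar F_j$ be the fidelities averaged over $p_\lambda$ and conditioned on success. For $0<\lambda<K$ and any success probability, we will show that
\begin{align}
\sum_j\bar F_j&\le N(1+\lambda/N)^d&&\text{if } d\ge d_c, \label{prior1}\\
\sum_j\bar F_j&\le N+\lambda&&\text{if } d\ge M. \label{prior2}
\end{align}
Both bounds tend to the routing value as $\lambda\to0$.

Grosshans and Grangier \cite{Grosshans01} proposed the optimal $1\to2$ fidelity as a criterion for teleportation, since a receiver who exceeds it is sure to hold the best existing copy. By Eq.~(\ref{twomode}), this criterion is exactly $F>1/2$ for coherent states of two or more modes. By Eq.~(\ref{prior2}), the condition $\bar F>(1+\lambda)/2$ is sufficient at finite energy, for any $d\ge2$ and even with postselection.

\section{Proof of optimality}

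\subsection{Reduction to an operator norm}

Consider a finite list of tests (\ref{test}), with efficiencies in $[0,1]$, and let $\Sigma$ be the sum of their values $P_\eta$. We first relate $\Sigma$ to the norm of an operator. This step adapts the reductions of Refs.~\cite{Cerf05,Chiribella13} and the teleportation scheme of Refs.~\cite{vanLoock01,Lee16}.

Passive optics converts $|\alpha\rangle^{\otimes N}$ into $|\sqrt N\alpha\rangle$ and back, so we take the latter as the input. Introduce a reference system $R$ of $d$ modes. For $N\le\nu<M$, define on $R$ and the $M$ outputs
\begin{equation}
\Omega_\eta=\int\frac{d^{2d}\gamma}{\pi^d}\,|\bar\gamma\rangle\langle\bar\gamma|_R\otimes\Pi_\eta(\gamma/\sqrt\nu).
\label{Omega}
\end{equation}
Clearly $0\le\Omega_\eta\le I$. Let $H_\nu$ be the sum of the $\Omega_\eta$ over the list.

Take $\nu=N+\lambda$, and prepare $R$ and the input in the state $(1-t^2)^{d/2}\exp(t\,r^\dagger\cdot a^\dagger)|0\rangle$ with $t^2=N/\nu$. Here $r$ and $a$ are the vectors of annihilation operators of $R$ and of the input. Heterodyning $R$ with outcome $\bar\gamma$ prepares the input $|t\gamma\rangle$. With $\gamma=\sqrt\nu\alpha$, this is $|\sqrt N\alpha\rangle$, and $\alpha$ has density $p_\lambda$. Let $\omega$ be the normalized state of $R$ and the outputs after the cloner has succeeded. The probability of passing a test, averaged over $p_\lambda$ and conditioned on success, is then $\mathrm{Tr}[\omega\Omega_\eta]$. So the sum of these averages is at most $\|H_{N+\lambda}\|$. In particular, every deterministic cloner obeys
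\begin{equation}
\Sigma\le\|H_{N+\lambda}\|\qquad(0<\lambda<K).
\label{converse}
\end{equation}

Conversely, take $\nu=N$ and any state $|\psi\rangle$ of $R$ and the outputs. Measure $a-r^\dagger$, and displace every output by $\zeta/\sqrt N$, where $\zeta$ is the result. For the input $|\sqrt N\alpha\rangle$, this measurement acts on $R$ as a heterodyne detection with outcome $\bar\gamma$, where $\gamma=\sqrt N\alpha-\zeta$. The displacement turns the test $\Pi_\eta(\alpha)$ into $\Pi_\eta(\gamma/\sqrt N)$. Hence $P_\eta=\langle\psi|\Omega_\eta|\psi\rangle$, and
\begin{equation}
\sup\Sigma\ge\|H_N\| .
\label{direct}
\end{equation}

\subsection{Evaluation of the norm}

The operators $\Omega_\eta$ are Gaussian, so their products can be represented by products of matrices \cite{Howe88}. We need only their action on the vectors
\begin{equation}
|u,S\rangle=S^{-d}\exp\Big(\frac{\sqrt\nu}{S}\sum_{j=1}^Mu_j\,r^\dagger\cdot a_j^\dagger\Big)|0\rangle ,
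\end{equation}
where $a_j$ refers to output $j$. Put $\delta_j=S-\nu u_j$, and suppose that $S>0$ and $\delta_j\ge0$. We claim that $\Omega_\eta|u,S\rangle=|u',S'\rangle$, with
\begin{equation}
u_j'=u_j+\frac{\eta_j\delta_j}{\nu},\qquad S'=S+\sum_j\frac{\eta_j\delta_j}{\nu}.
\label{update}
\end{equation}

Indeed, applying $\langle\bar\gamma|_R$ replaces $r^\dagger$ by $\gamma$ and gives a factor $e^{-|\gamma|^2/2}$. The $j$th factor of $\Pi_\eta(\gamma/\sqrt\nu)$ is the normally ordered exponential of $-\eta_j(a_j^\dagger-\bar\gamma/\sqrt\nu)\cdot(a_j-\gamma/\sqrt\nu)$. It changes $u_j$ into $u_j'$ and multiplies the vector by $\exp[-|\gamma|^2(u_j'-u_j)/S]$. Finally, we insert $|\bar\gamma\rangle=e^{-|\gamma|^2/2+\bar\gamma\cdot r^\dagger}|0\rangle$ and use
\[
\int\frac{d^{2d}\gamma}{\pi^d}\,e^{-c|\gamma|^2+\bar\gamma\cdot x+\gamma\cdot y}=c^{-d}e^{x\cdot y/c}
\]
with $c=S'/S$. This proves the claim.

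Equation (\ref{update}) implies $\delta'=T_\eta^{\mathsf T}\delta$, where
\begin{equation}
(T_\eta u)_j=(1-\eta_j)u_j+\frac{\eta_j}{\nu}\sum_iu_i .
\label{Teta}
\end{equation}
The matrix $T_\eta$ is nonnegative, so the conditions on $S$ and $\delta$ are preserved.

Now start from the vacuum, for which $u=0$, $S=1$ and all $\delta_j=1$. Apply a word $w$ of $k$ tests, and let $T_w$ be the product of their matrices, with the first test on the left. Then $\sum_j\delta_j=|T_w|$. Since $S-\sum_ju_j=1$ is conserved, we get $|T_w|=(M-\nu)S+\nu$. As $S\ge1$, this gives
\begin{equation}
|T_w|\ge M,\qquad (M-\nu)S\le|T_w|\le MS .
\end{equation}
The vacuum component of $|u,S\rangle$ is $S^{-d}$. It follows that
\begin{equation}
\lim_{k\to\infty}\langle0|H_\nu^k|0\rangle^{1/k}
=\lim_{k\to\infty}\Big(\sum_{w}|T_w|^{-d}\Big)^{1/k}\equiv\varrho_\nu ,
\label{rho}
\end{equation}
where the sum runs over the words of length $k$. Because $|AA'|\le|A||A'|$, these sums are supermultiplicative in $k$. By Fekete's lemma the limit exists and equals the supremum over $k$.

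We next show that $\|H_\nu\|=\varrho_\nu$. Let $Y$ be a product of operators $\Omega_\eta$, and let $|\xi\rangle$ be a normalized coherent state of all modes. By Eq.~(\ref{Omega}), $\langle\xi|Y|\xi\rangle$ is an absolutely convergent Gaussian integral. Its exponent is a homogeneous quadratic form in the real and imaginary parts of $\xi$ and of the integration variables. Therefore
\[
\langle\xi|Y|\xi\rangle=\langle0|Y|0\rangle\,e^{\Theta(\xi)},
\]
where $\Theta$ is a homogeneous quadratic form. We have $\langle0|Y|0\rangle>0$ and $\|Y\|\le1$, so rescaling $\xi$ shows that $\mathrm{Re}\,\Theta\le0$. Summing over words gives
\begin{equation}
\langle\xi|H_\nu^k|\xi\rangle\le\langle0|H_\nu^k|0\rangle .
\end{equation}
Thus the spectral projector of $H_\nu$ on $(\varrho_\nu,\infty)$ annihilates every coherent state, and so it vanishes. This proves $\|H_\nu\|\le\varrho_\nu$. The reverse inequality is immediate from Eq.~(\ref{rho}).

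Each entry of $T_\eta$ at parameter $\nu$ is at least $N/\nu$ times its value at parameter $N$. Hence
\begin{equation}
\varrho_{N+\lambda}\le(1+\lambda/N)^d\varrho_N .
\label{continuity}
\end{equation}
Letting $\lambda\to0$ in Eq.~(\ref{converse}) and using Eq.~(\ref{direct}), we conclude that
\begin{equation}
\sup\Sigma=\varrho_N .
\label{value}
\end{equation}
From now on $\nu=N$ unless stated otherwise.

\subsection{Joint tests}

Let the list consist of one test with all $\eta_j>0$, and write $C=C(\eta)$. The vector $v$ of Eq.~(\ref{optimalnoise}) is positive and satisfies $\sum_jv_j=N$ and $\eta_j(1-v_j)=Cv_j$. Hence $T_\eta v=(1+C)v$, which implies $|T_\eta^k|^{1/k}\to1+C$. By Eq.~(\ref{value}), $\sup P_\eta=(1+C)^{-d}$.

To see that the supremum is attained, put $Q=\sum_iv_i(1-v_i)$. The noises (\ref{optimalnoise}) satisfy
\[
\sum_j\sqrt{n_j}=\frac{K}{\sqrt Q},\quad 1+\sum_jn_j=\frac KQ,\quad\sum_j\eta_jn_j=C .
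\]
They therefore obey Eq.~(\ref{FC}). The corresponding machine of Ref.~\cite{Fiurasek07} has a Gaussian output with amplitudes $\alpha$ and centered moments $\langle a_i^\dagger a_j\rangle=\sqrt{n_in_j}$ and $\langle a_ia_j\rangle=0$. This output is the mixture of the states $\bigotimes_j|\alpha+\sqrt{n_j}\zeta\rangle$ with $\zeta$ distributed as $\pi^{-d}e^{-|\zeta|^2}$. Averaging $\exp(-|\zeta|^2\sum_j\eta_jn_j)$ over $\zeta$ gives $P_\eta=(1+C)^{-d}$, which completes the proof of Eq.~(\ref{joint}).

For the strong converse, note that $(\sum_j\sqrt{n_j})^2$ is concave in $n$. So the set on which the left side of Eq.~(\ref{FC}) is at least the right side is closed and convex. Each of its points can be scaled down to a solution of Eq.~(\ref{FC}). It follows that the vectors lying componentwise above a solution form a closed convex set, which by assumption does not contain $m$.

A hyperplane strictly separating $m$ from this set has a nonnegative normal $x$, and a small perturbation makes $x$ positive. The solution (\ref{optimalnoise}) with $\eta\propto x$ then gives $\sum_jx_jm_j<C(x)$. Markov's inequality and Eq.~(\ref{joint}) yield
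\[
P\le\Big\{[1+tC(x)]\prod_j(1-tx_j)^{m_j}\Big\}^{-d}.
\]
The expression in braces exceeds one for small $t>0$, which proves Eq.~(\ref{strong}).

\subsection{Existence of the threshold}

Now let the list consist of the $M$ single-clone tests. The matrices (\ref{Teta}) are the $T_j$ of Section~II, and Eq.~(\ref{value}) becomes
\begin{equation}
\sup\sum_jF_j=\varrho(d),\qquad\varrho(s)\equiv\sup_kZ_k(s)^{1/k}.
\label{sumF}
\end{equation}
Each $Z_k$ is continuous and decreasing. Hence the set of $s$ with $\varrho(s)\le N$ is a closed half-line $[d_c,\infty)$, provided that it is nonempty, as we show below. Since $\mathcal F=\mathcal R$ is equivalent to $\sup\sum_jF_j\le N$, Eq.~(\ref{main}) follows. Equation (\ref{prior1}) follows from Eq.~(\ref{continuity}).

We locate $d_c$ by comparison with test functions, as in the Collatz--Wielandt bounds for positive matrices. Consider the vectors $v$ with $0<v_j<1$ and $\sum_jv_j=N$, and define
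\begin{gather*}
\Delta_j=1-v_j,\qquad G_j=1+\Delta_j/N,\\
q=\frac1N\sum_jv_j\Delta_j=1-\frac1N\sum_jv_j^2 .
\end{gather*}
Note that $\sum_j\Delta_j=K$ and $0<q<1$. The vector $v^{(j)}=T_jv/G_j$ belongs to the same set. Its $j$th entry is $1/G_j$, and its other entries are $v_i/G_j$. Expanding the squares shows that
\begin{equation}
G_j^2\,q(v^{(j)})=q+\frac{N+1}{N^2}\Delta_j^2 .
\label{qupdate}
\end{equation}

Introduce the positive operator
\begin{equation}
(\mathcal L_s\phi)(v)=\sum_{j=1}^MG_j^{-s}\phi(v^{(j)}).
\end{equation}
Then $(\mathcal L_s^k1)(v)=\sum_w(\|T_wv\|_1/N)^{-s}$, and $\|T_wv\|_1$ lies between $|T_w|\min_iv_i$ and $|T_w|$. Hence $(\mathcal L_s^k1)(v)^{1/k}\to\varrho(s)$ for every $v$. Iteration now gives two criteria.

(U) If a finite function $\phi\ge1$ satisfies $\mathcal L_s\phi\le N\phi$, then $d_c\le s$.

(L) If a bounded function $\phi\ge0$, not identically zero, satisfies $\mathcal L_s\phi\ge N'\phi$ with $N'>N$, then $d_c>s$.

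\subsection{Upper bounds on the threshold}

First take $\phi=1/\prod_iv_i$. Since $G_j^{-M}\phi(v^{(j)})=v_j\phi(v)$, we have the identity
\begin{equation}
\mathcal L_M\phi=N\phi ,
\end{equation}
and (U) gives $d_c\le M$. The same calculation holds with any real $\nu\in[N,M)$ in place of $N$. It gives $\varrho_\nu\le\nu$ for $d\ge M$, which proves Eq.~(\ref{prior2}).

To prove Eq.~(\ref{bounds2}), take $\phi=q^{-(N+1)/2}$ and $s=\mu+N+1$, where
\[
(1+1/N)^{-\mu}=\kappa N/M,\qquad\kappa=\tfrac12(1+1/N)^2 .
\]
This $s$ is the right side of Eq.~(\ref{bounds2}), and $\mu\ge0$ because $M\ge N+1$. By Eq.~(\ref{qupdate}) and Bernoulli's inequality,
\begin{equation}
G_j^{-s}\frac{\phi(v^{(j)})}{\phi(v)}\le\frac{G_j^{-\mu}}{1+\kappa\Delta_j^2/q}.
\label{term}
\end{equation}
As a function of $\Delta_j\in[0,1]$, $G_j^{-\mu/2}$ is convex, so it lies below its chord. Combining this with the Cauchy--Schwarz inequality, we get
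\begin{align*}
G_j^{-\mu}&\le\big(v_j+\sqrt{\kappa N/M}\,\Delta_j\big)^2\\
&\le\big(v_j^2+qN/M\big)\big(1+\kappa\Delta_j^2/q\big).
\end{align*}
The sum of the terms (\ref{term}) is therefore at most $\sum_jv_j^2+qN=N$, and (U) applies.

For Eq.~(\ref{many}), put $\theta=2N/(2N+1)$. Let $\phi=1$ if all $v_i\le\theta$, and $\phi=1/q$ otherwise. Assume $s\ge4N+2$. We divide the terms of $\mathcal L_s\phi$ into three groups.

If $v_j\le1/2$, then $1/G_j\le\theta$, so $\phi(v^{(j)})=1$. Convexity in $v_j$ gives $G_j^{-s}\le(1+1/N)^{-s}+2v_j\theta^s$. These terms add up to at most $M(1+1/N)^{-s}+2N\theta^s$.

If $1/2<v_j\le\theta$, then $\Delta_j\ge1/(2N+1)$. Using $\phi\le1/q$ and Eq.~(\ref{qupdate}), we bound the term by
\[
N(2N+1)^2\Big[1+\frac{1}{N(2N+1)}\Big]^{2-s}.
\]
There are fewer than $2N$ such terms.

If $v_j>\theta$, then $\Delta_j<1/3$, so $G_j^{s-2}\ge(1+2\Delta_j)^2\ge v_j^{-2}$. By Eq.~(\ref{qupdate}), the term is at most $v_j^2/q$. When this group is nonempty we have $\phi=1/q$, and its sum is at most $N(1-q)/q=N(\phi-1)$. When it is empty, $N(\phi-1)=0$.

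Altogether,
\begin{equation}
\mathcal L_s\phi\le N(\phi-1)+M(1+1/N)^{-s}+e_N(s),
\end{equation}
where $e_N(s)$ is independent of $M$ and tends to zero as $s\to\infty$. Fix $\varepsilon>0$ and take $s=d_0+\varepsilon$. The second term equals $N(1+1/N)^{-\varepsilon}<N$, so (U) applies for all large $M$. Together with the bound $d_c>d_0$ proved below, this gives Eq.~(\ref{many}).

For large $M$ it follows that $d_*=\lfloor d_0\rfloor+1$, unless the fractional part of $d_0$ exceeds $1-\varepsilon$. The exceptional $M$ lie in intervals of relative length $O(\varepsilon)$ that end at the points $N(1+1/N)^k$. At fixed $N$ their upper density is $O(\varepsilon)$, and $\varepsilon$ is arbitrary. This completes the proof of (c).

\subsection{Lower bounds on the threshold}

For $\phi=1$, Jensen's inequality gives
\[
\mathcal L_s1\ge M\Big(1+\frac{K}{MN}\Big)^{-s},
\]
which exceeds $N$ for $s<d_G$. Thus $d_c\ge d_G$ by (L). The inequality $d_G>d_0$ is evident, and
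\[
d_G>\frac{MN}{K}\ln\frac MN>N .
\]
This completes (a) and proves Eq.~(\ref{few}) for $K=1$. For $K=2$, put $c=N+1$. Then
\[
d_G=\frac{\mathrm{artanh}(1/c)}{\mathrm{artanh}(1/c^2)}>c=M-1
\]
by the strict convexity of $\mathrm{artanh}$ on $[0,1)$, so again $d_*=M$.

Now assume condition (\ref{Bcondition}). We must show that $d_c>M-1$. Put $v_0=B^{-1/2}$ and $b=B-\sqrt B$, so that $b(1-v_0)=(\sqrt B-1)^2$. Define
\begin{equation}
W=\sum_ie^{-b(v_i-v_0)},\qquad\phi=\frac{\max(0,1-W)}{\prod_iv_i}.
\end{equation}
Wherever $\phi>0$, all $v_i$ exceed $v_0$. Hence $\phi$ is bounded.

To see that $\phi$ is not identically zero, take $v_i=N/M$. We have $bK<BK\le N$, so $K\le N/3$. Condition (\ref{Bcondition}) then gives
\[
W=Me^{bK/M-(\sqrt B-1)^2}<\frac{eMK}{N(N+1)\sqrt B}\le\frac{4e}{9\sqrt3}<1 .
\]

It suffices to verify (L) at points where $\phi>0$. With the probabilities $p_j=v_j/N$, we have
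\begin{equation}
\mathcal L_{M-1}\phi\ge\frac{N}{\prod_iv_i}\sum_jp_jG_j\big[1-W(v^{(j)})\big].
\label{sub}
\end{equation}
At such points $q=\sum_jp_j\Delta_j$ lies between $v_0K/N$ and $K/N$. In particular,
\begin{equation}
\sum_jp_jG_j=1+\frac qN\ge1+\frac{K}{N^2\sqrt B}.
\label{gain}
\end{equation}

For $v_0\le t\le1$ we have $1+bt\le Bt$. Since $G_j\le e^{\Delta_j/N}$ and $1/G_j\ge1-\Delta_j/N$, it follows that
\begin{align*}
G_je^{-bt/G_j}&\le e^{-bt}(1+1/K)^{t\Delta_j}\\
&\le e^{-bt}(1+t\Delta_j/K).
\end{align*}
We apply this with $t=v_i$ to the entries $i\ne j$ of $v^{(j)}$, and with $t=1$ to its $j$th entry. For each $i$,
\[
\sum_{j\ne i}p_j\Big(1+\frac{v_i\Delta_j}{K}\Big)\le1-\frac{v_i}{N}+\frac{v_iq}{K}\le1 .
\]
Therefore
\begin{equation}
\sum_jp_jG_jW(v^{(j)})\le W+\Big(1+\frac1N\Big)e^{-(\sqrt B-1)^2}.
\label{loss}
\end{equation}

Condition (\ref{Bcondition}) says that the last term of Eq.~(\ref{gain}) exceeds the last term of Eq.~(\ref{loss}) by a constant $\chi>0$. The sum in Eq.~(\ref{sub}) is thus at least $1-W+\chi\ge(1+\chi)(1-W)$. Hence $\mathcal L_{M-1}\phi\ge N(1+\chi)\phi$, and (L) gives $d_c>M-1$.

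Finally, if $K\le(1-\varepsilon)N/\ln N$ and $N$ is large, then $B\ge N/(K+1)\ge(1+\varepsilon)\ln N$. Also $N/K\le2B$. So condition (\ref{Bcondition}) follows from $e^{(\sqrt B-1)^2}>2(N+1)B^{3/2}$, which holds for large $N$. This completes the proof of (b).

\subsection{One input replica}

Let $N=1$. We use the following counting theorem of Gamburd, Magee and Ronan \cite{Gamburd19}. Consider the nonzero tuples $0\le y_1\le\cdots\le y_{M+1}$ with $y_{M+1}=y_1+\cdots+y_M$. For $1\le j\le M$, let the move $\sigma_j$ delete $y_j$ and append the sum of the remaining entries. Count the sequences of moves that do not start with $\sigma_M$ and that take $y$ to a tuple with last entry at most $X$. Their number is asymptotic to $c(y)X^\beta$, where $c(y)>0$ and $\beta=\beta(M+1)$.

Let $y$ consist of the sorted entries of a vector $u$, followed by their sum. Up to relabeling at each step, the moves $\sigma_j$ are then the maps $T_j$. Start from $u=(1,\ldots,1)$, for which the entries of $T_wu$ add up to $|T_w|$. All $M$ first moves give the same tuple, so excluding one of them changes the count only by a constant factor. Hence the number $\mathcal N(X)$ of words with $|T_w|\le X$ is asymptotic to a positive multiple of $X^\beta$.

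If $s>\beta$, then $\sum_kZ_k(s)$ converges, so $\varrho(s)\le1$. This shows that $d_c\le\beta$.

For the converse, note that each move increases $|T_w|$ by at least one and at most doubles it. For $X\ge M$, the words with $|T_w|\le X$ are thus the internal nodes of a finite $M$-ary tree. This tree has more than $\mathcal N(X)$ leaves. Each leaf has $|T_w|\le2X$ and length at most some $k_0$. No leaf extends another, so different sequences of $m$ leaves concatenate to different words. These words have length at most $mk_0$ and satisfy $|T_w|\le(2X)^m$. Since $Z_k(d_c)\le1$ for all $k$,
\[
\big[\mathcal N(X)(2X)^{-d_c}\big]^m\le\sum_{k=1}^{mk_0}Z_k(d_c)\le mk_0 .
\]
Letting $m\to\infty$ gives $\mathcal N(X)\le(2X)^{d_c}$. Hence $\beta\le d_c$, which proves Eq.~(\ref{markoff}).

\section{Conclusions}

We have determined the full set of single-clone fidelities for asymmetric $N\to M$ cloning of coherent states, over all channels, once the number of modes reaches a sharp threshold that never exceeds $M$. From that threshold on, random routing of the inputs is optimal. For joint photodetection tests, the Gaussian machines of Fiur\'a\v{s}ek and Cerf are optimal among all channels for any number of modes, and their trade-off has an exponential strong converse.

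Two questions remain open. Below the threshold, which includes the single-mode case, we have no closed form for the fidelity region. Outside the regimes (b) and (c), the threshold is characterized exactly but in general only bracketed by explicit formulas. The smallest undecided case with one input is $M=5$, where the bounds $2.963<\beta(6)<3.048$ quoted in Ref.~\cite{Gamburd19} do not tell whether three modes suffice.

\end{document}
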